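\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{dfntn}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
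\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}

\title{Hilbert schemes of scrolls of arbitrary rank over $\FF_e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05, 14J60, 14J26; Secondary 14D15, 14N25}
\keywords{Ruled varieties, Vector bundles, Rational surfaces, Hilbert scheme}

\begin{document}

\begin{abstract}
We study the Hilbert scheme at a scroll $\Pp(\cE)\subset\Pp^n$, where $\cE$ is any very ample bundle over $\FF_e$, of rank $r\ge2$ and of degree $a$ on the fibres. All scrolls with given $(r,a)$ are unobstructed if and only if $a\le r+1$ or $(r,a)=(2,4)$. For $e\ge 2$, we show that the scrolls over $\FF_e$ have codimension exactly $e-1$, and are limits of scrolls over $\FF_0$ or $\FF_1$, as soon as $\cE$ is non-special, or $e=2$, or $a\le r+3$. The last two conditions are optimal: components whose general point is a scroll over $\FF_e$ exist in every rank for each $e\ge3$, and also for each $a\ge r+4$.
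\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme records the ways in which a projective variety can move in its ambient space. For a variety given by an explicit construction, two basic problems are whether the corresponding point is smooth and whether the nearby varieties come from the same construction. No general answer can be expected, since Hilbert schemes of smooth varieties have arbitrarily bad singularities (\cite{Va}).

Scrolls are a natural class in which to look for precise answers, because their deformations can be read on vector bundles over the base. For surface scrolls over curves this was carried out by Calabri, Ciliberto, Flamini and Miranda, who found a marked difference between the non-special case (\cite{CCFM1}) and the special one (\cite{CCFM2}).

Over the Hirzebruch surface $\FF_e$, with minimal section $C$ and fibre $f$, the known results concern particular non-special bundles $\cE$ of rank two, whose study was prompted in part by the very ampleness criteria of \cite{AB}. Scrolls with $c_1(\cE)=3C+bf$ and $e\le1$ are treated in \cite{BF,BFF1}. The closest earlier work is that of Fania and Flamini \cite[Theorems 4.5, 5.1, 5.7]{FF}. They take $e\ge2$ and a general extension $\cE$ of two suitable line bundles, with
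\begin{equation}\label{eq:oldrange}
c_1(\cE)=3C+bf,\qquad c_2(\cE)=k,\qquad b-e<k<2b-4e .
\end{equation}
They prove that the scroll is a smooth point of a component of the expected dimension, and that the general point of this component is a scroll over $\FF_\epsilon$, where $\epsilon\in\{0,1\}$ has the parity of $e$. They also show that their scrolls have codimension $e-1$ if $2k<3b+2-5e$, and at most $e-1$ otherwise. Later, Besana, Fania and Flamini \cite{BFF2} proved smoothness and computed the codimension for some decomposable bundles with $c_1(\cE)f=4$ and $e\le2$. They asked for the case $e\ge3$ and for the general point of their components.

In this paper $X=\Pp(\cE)\subset\Pp^n$ is an arbitrary scroll over $\FF_e$. The bundle $\cE$ has any rank $r\ge2$ and any \emph{fibre degree} $a:=c_1(\cE)f$. It may be special, and the embedding need not be linearly normal. We consider two questions:

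\smallskip
\noindent
(i) is $X$ unobstructed in $\Pp^n$?

\smallskip
\noindent
(ii) for $e\ge2$, do the scrolls over $\FF_e$ have codimension $e-1$ at $[X]$, and is $X$ a limit of scrolls over $\FF_\epsilon$?

\smallskip
The answer to (i) is positive for all scrolls with given $(r,a)$ if and only if
\[
a\le r+1\qquad\text{or}\qquad (r,a)=(2,4)
\]
(cf.\ Theorem \ref{thm:smooth} and Proposition \ref{prop:singular}). In this range the scrolls with given numerical invariants form a smooth, irreducible family, whose dimension we compute. The case $(r,a)=(2,3)$ frees the results of \cite{FF} from \eqref{eq:oldrange} and from the generality of $\cE$, and turns their bound on the codimension into an equality. The case $(r,a)=(2,4)$ answers the two questions of \cite{BFF2} just mentioned.

The answer to (ii) is positive much more often, and does not depend on smoothness. In Theorem \ref{thm:general} we prove that it is positive under any one of the conditions
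\[
H^1(\cE)=0,\qquad\quad e=2,\qquad\quad a\le r+3 .
\]
One may then ask whether it is always positive. It is not, and neither numerical condition can be weakened. For every $e\ge3$ and $r\ge2$ there are components of the Hilbert scheme whose general point is a scroll over $\FF_e$ (cf.\ Theorem \ref{thm:rigid}). If $e\ge7$, such components exist for every $a\ge r+4$ (cf.\ Theorem \ref{thm:lowdegree}). We do not determine the least $a$ for which they exist when $3\le e\le 6$.

Some of the tools are borrowed. Proposition \ref{prop:sheaves} adapts to a varying surface the unobstructedness of the relative Harder--Narasimhan filtration, due to Walter \cite{W2} after Dr\'ezet and Le Potier \cite{DLP}. Irreducibility rests on Walter's theorem on prioritary sheaves \cite{W1}. The last step of the construction in Theorem \ref{thm:rigid}, which passes to a subvariety of high degree without losing control of deformations, is in the spirit of \cite{Va}.

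Section \ref{S:notation} fixes the notation. In Section \ref{S:bundles} we extend vector bundles, together with their sections, along deformations of $\FF_e$. Question (i) is treated in Section \ref{S:hilbert} and question (ii) in Section \ref{S:general}. Section \ref{S:examples} gives numerical examples.

\section{Notation and Preliminaries}\label{S:notation}

We work over $\CC$, and refer to \cite{H} and \cite{Se} for general terminology and for deformation theory. Projective bundles and Grassmannians parametrize quotients. Line bundles are often written additively. We use the following notation:
\begin{itemize}
\item[] $S=\FF_e$, with ruling $\pi:S\to\Pp^1$, fibre $f$ and section $C$, where $C^2=-e$;
\item[] $\epsilon\in\{0,1\}$, the residue of $e$ modulo $2$;
\item[] $K=-2C-(e+2)f$, the canonical bundle, and $\omega_\pi=K+2f$;
\item[] $H=C+(e+1)f$, a very ample line bundle;
\item[] $\Delta=2rc_2(\cE)-(r-1)c_1(\cE)^2$, for a bundle $\cE$ of rank $r$.
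\end{itemize}
Thus $\chi(\End\,\cE)=r^2-\Delta$. For $x\ge0$ one has
\begin{equation}\label{eq:push}
\pi_*\Oc_S(xC+yf)=\bigoplus_{i=0}^x\Oc_{\Pp^1}(y-ie).
\end{equation}
The class $xC+yf$ is nef if and only if $x\ge0$ and $y\ge xe$. It is then globally generated and has no higher cohomology. It is ample, and then very ample, if and only if both inequalities are strict. Together with Kodaira vanishing, this gives $H^1(\pm D)=0$ for $D$ ample. A bundle $\cE$ is \emph{non-special} if $H^1(\cE)=0$. If $\cE$ is globally generated, then $H^2(\cE)=0$ and $R^1\pi_*\cE=0$.

\begin{dfntn}
Let $V$ be a vector space of dimension $n+1$. A \emph{scroll of rank $r\ge2$ over $S$} is given by a locally free quotient $V\otimes\Oc_S\to\cE$ of rank $r$ such that $X=\Pp(\cE)\to\Pp(V)=\Pp^n$ is a closed embedding. Its \emph{fibre degree} is $a=c_1(\cE)f$.
\end{dfntn}

We write $\varphi:X\to S$ for the projection, and $\gamma:S\to\GG$ for the morphism to the Grassmannian of rank $r$ quotients of $V$. Distinct fibres of $\varphi$ are disjoint in $\Pp^n$, and $X\to\Pp^n$ is an immersion along each of them. This means that
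\begin{equation}\label{eq:length2}
V\to H^0(\cE|_Z)\ \text{ is onto for every subscheme $Z\subset S$ of length two.}
\end{equation}
In particular $\gamma$ is a closed embedding.

The letter $R$ always denotes a complete local noetherian $\CC$-algebra with residue field $\CC$. A \emph{deformation} $S_R$ of $S$ is a smooth projective $R$-scheme with closed fibre $S$. A coherent sheaf $\cF$ \emph{extends} to $S_R$ if it is the restriction of an $R$-flat coherent sheaf $\cF_R$. Extensions of vector bundles, of surjections and of inclusions of subbundles are again such. Line bundles extend uniquely, because $H^1(\Oc_S)=H^2(\Oc_S)=0$. If $R=\CC[[t]]$, the subscript $\eta$ refers to the geometric generic fibre; one has $S_\eta\cong\FF_{e'}$ with $e'\le e$ and $e'\equiv e\pmod 2$.

\begin{lemma}\label{lem:basechange}
Let $\cF_R,\cG_R$ be extensions of $\cF,\cG$. If $\Ext^{i+1}(\cF,\cG)=0$, then $\Ext^i(\cF_R,\cG_R)\to\Ext^i(\cF_{R'},\cG_{R'})$ is onto for every quotient $R'$ of $R$.
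\end{lemma}

\begin{proof}
By cohomology and base change, these groups are computed, compatibly with base change, by a bounded complex of finite free $R$-modules. Take it minimal. Its $j$-th term then has rank $\dim\Ext^j(\cF,\cG)$, so the term of degree $i+1$ is zero.
\end{proof}

\begin{dfntn}
A locally free quotient $V\otimes\Oc_S\to\cE$ is \emph{flexible} if it extends to a locally free quotient of $V\otimes\Oc_{S_R}$ for every deformation $S_R$ of $S$. A scroll is flexible if its defining quotient is.
\end{dfntn}

\section{Vector bundles over $\FF_e$ and deformations of the base}\label{S:bundles}

This section gives three criteria for flexibility.

\subsection{Non-special bundles}
The group $\Ext^2(\cE,\cE)$ is often non-zero. Nevertheless, it never prevents $\cE$ from following a deformation of the surface.

\begin{prop}\label{prop:sheaves}
Every torsion-free sheaf $\cF$ on $S$ extends to every deformation $S_R$.
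\end{prop}

\begin{proof}
We use induction on the rank. Let $d$ be the largest degree of a summand of $\cF$ on the generic fibre of $\pi$. Let $\cF'\subset\cF$ be the saturated subsheaf which restricts there to the sum of the summands of degree $d$, and put $\cF''=\cF/\cF'$. Both sheaves are torsion-free. As $Kf=-2$, restriction to the generic fibre gives
\[
\Hom(\cF',\cF'\otimes K)=\Hom(\cF',\cF''\otimes K)=0 .
\]
By Serre duality, $\Ext^2(\cF',\cF')=\Ext^2(\cF'',\cF')=0$.

The first group contains the obstructions to extending $\cF'$ across small extensions of the base ring (\cite[IV, 3.1.5]{Il}). Hence $\cF'$ extends formally, and then to $S_R$ by Grothendieck's existence theorem. The sheaf $\cF''$ extends by induction. By Lemma \ref{lem:basechange}, the class of $\cF$ in $\Ext^1(\cF'',\cF')$ lifts to $\Ext^1(\cF''_R,\cF'_R)$, and any lift defines an extension of $\cF$.
\end{proof}

\begin{cor}\label{cor:nonspecial}
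A locally free quotient $V\otimes\Oc_S\to\cE$ with $H^1(\cE)=0$ is flexible.
\end{cor}

\begin{proof}
Extend $\cE$ by Proposition \ref{prop:sheaves}, and its sections by Lemma \ref{lem:basechange}.
\end{proof}

\subsection{Globally generated bundles}
The sections of a special bundle need not survive on a given extension. We get around this by writing $\cE$ as a quotient of a non-special bundle.

\begin{rem}\label{rem:resolution}
Let $0\to\cN\stackrel{\sigma}{\to}\cG\to\cE\to0$ be an exact sequence of vector bundles such that $H^1(\cG)=0$ and $H^0(\cG)\to H^0(\cE)$ is onto. Suppose that $\sigma$ extends to a map $\sigma_R:\cN_R\to\cG_R$ on $S_R$. Then any surjection $V\otimes\Oc_S\to\cE$ extends to $S_R$. Indeed, it lifts to $\cG$, the lift extends to $\cG_R$, and we can project to $\cE_R:=\operatorname{coker}\sigma_R$.
\end{rem}

Let $\cE$ be globally generated, and write
\[
\pi_*\cE=\cV\oplus\cQ ,
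\]
where the summands of $\cV$ have degree $\ge0$ and those of $\cQ$ have degree $\le-1$. Relative duality gives an isomorphism $\Ext^1(\cE,\omega_\pi\otimes\pi^*\cQ)\cong\Hom(\pi_*\cE,\cQ)$, which sends an extension to its coboundary map. The projection onto $\cQ$ thus defines an exact sequence of vector bundles
\begin{equation}\label{eq:universal}
0\to\widetilde\cN:=\omega_\pi\otimes\pi^*\cQ\to\widetilde\cG\to\cE\to0,
\qquad \pi_*\widetilde\cG=\cV,\quad R^1\pi_*\widetilde\cG=0 .
\end{equation}
In particular $H^0(\widetilde\cG)=H^0(\cE)$ and $H^1(\widetilde\cG)=0$.

\begin{prop}\label{prop:F2}
If $e\le2$, every locally free quotient $V\otimes\Oc_S\to\cE$ is flexible.
\end{prop}

\begin{proof}
Since $R^1\pi_*\widetilde\cG=0$, the summands of $\widetilde\cG$ on any fibre have degree $\ge-1$. So those of $\cF:=\widetilde\cG^\vee(-C)$ have degree $\le0$, and a non-zero section of $\cF|_f$ vanishes nowhere. The fibre of $\pi_*\cF$ at $\pi(f)$ injects into $H^0(\cF|_f)$. Therefore $\pi^*\pi_*\cF\to\cF$ is the inclusion of a subbundle.

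Dualizing and twisting, we get a surjection $\widetilde\cG\to\cT$, where the bundle $\cT$ is a sum of copies of $\Oc_f(-1)$ on every fibre. On a general fibre this map is the projection onto the summands of degree $-1$, so its kernel $\cG$ is globally generated on a general fibre. All direct images of $\cT$ vanish, hence
\[
\pi_*\cG=\cV,\qquad R^1\pi_*\cG=0,\qquad H^0(\cG)=H^0(\cE),\qquad H^1(\cG)=0 .
\]
As $\cE$ is globally generated, $\cG\to\cE$ is onto. Consequently $\widetilde\cN\to\cT$ is onto as well, and both maps have kernel $\cN:=\cG\cap\widetilde\cN$.

Put $\cP=\cN^\vee\otimes\omega_\pi$. In the exact sequence
\[
0\to\cT^\vee\otimes\omega_\pi\to\pi^*\cQ^\vee\to\cP\to0
\]
the first term is again a sum of copies of $\Oc_f(-1)$ on every fibre. Thus $\pi_*\cP=\cQ^\vee$, and $\cP$ is globally generated on every fibre.

We claim that $\Ext^1(\cN,\cG)=0$. On every fibre, $\cN^\vee\otimes\cG=\cP\otimes\cG\otimes\omega_\pi^{-1}$ has summands of positive degree. Hence $\Ext^1(\cN,\cG)=H^1(\pi_*(\cN^\vee\otimes\cG))$. The three factors are globally generated on a general fibre, so the multiplication map
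\[
\cQ^\vee\otimes\cV\otimes\pi_*\omega_\pi^{-1}\longrightarrow\pi_*(\cN^\vee\otimes\cG)
\]
has torsion cokernel, and is therefore surjective on $H^1$. By \eqref{eq:push}, $\pi_*\omega_\pi^{-1}=\Oc(e)\oplus\Oc\oplus\Oc(-e)$. Every summand of the source thus has degree at least $1-e\ge-1$, and the claim follows.

Given $S_R$, extend $\cN$ and $\cG$ by Proposition \ref{prop:sheaves}. The inclusion $\cN\to\cG$ extends by the claim and Lemma \ref{lem:basechange}. We conclude by Remark \ref{rem:resolution}.
\end{proof}

\subsection{Very ample bundles of low fibre degree}
For scrolls, condition \eqref{eq:length2} bounds the rank of $\cQ$.

\begin{lemma}\label{lem:lowdegree}
Let $V\otimes\Oc_S\to\cE$ define a scroll of rank $r$ and fibre degree $a$.
\begin{itemize}
\item[(i)] If $a\le r+2$, then $\cQ=0$. In particular $\cE$ is non-special.
\item[(ii)] If $a=r+3$ and $\cQ\neq0$, then $\cQ$ is a line bundle and $\widetilde\cG|_f\cong\Oc_f(1)^{\oplus(r+1)}$ for every fibre $f$.
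\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $q:=\rk\cQ>0$. Fix a fibre $f$, and let $\lambda:H^0(\cE|_f)\to\CC^q$ be the projection onto the fibre of $\cQ$. It kills the image of $V$. By \eqref{eq:length2},
\begin{equation}\label{eq:lambda}
\lambda\big(u\cdot H^0(\cE|_f(-2))\big)=\CC^q\qquad\text{for every } 0\ne u\in H^0(\Oc_f(2)).
\end{equation}
Since $\cE|_f$ is ample, $h^0(\cE|_f(-2))=a-r=:s$. So \eqref{eq:lambda} gives a surjection $\Oc_{\Pp^2}(-1)^{\oplus s}\to\Oc_{\Pp^2}^{\oplus q}$ on the plane $|\Oc_f(2)|$. Its kernel has rank $s-q$, with $c_1=-s$ and $c_2=\binom s2$. From $c_1\ne0$ we get $s\ge q+1\ge2$. Then $c_2\ne0$, whence $s\ge q+2$. This proves (i) and the first part of (ii).

In case (ii), $\widetilde\cG|_f$ is the extension of $\cE|_f$ by $\Oc_f(-2)$ which corresponds to $\lambda$ under Serre duality. It has rank and degree $r+1$, so it suffices to show that it has no non-zero map to $\Oc_f$. Such a map would restrict on $\Oc_f(-2)$ to a form $u$, which is non-zero because $\cE|_f$ is ample. The push-out of the extension by $u$ would then split. This means that $\lambda$ vanishes on $u\cdot H^0(\cE|_f(-2))$, contrary to \eqref{eq:lambda}.
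\end{proof}

\begin{prop}\label{prop:lowdegree}
Every scroll with $a\le r+3$ is flexible.
\end{prop}

\begin{proof}
By Corollary \ref{cor:nonspecial} we may assume that we are in case (ii) of Lemma \ref{lem:lowdegree}, say $\cQ=\Oc(-j)$ with $j\ge1$. Denote by $\sigma:\cN\to\cG$ the inclusion in \eqref{eq:universal}. Then $\cN=\Oc_S(-2C-(e+j)f)$ and $\cG=(\pi^*\cW)(C+ef)$ for a bundle $\cW$ on $\Pp^1$. Since $\cV=\cW(e)\oplus\cW$, the summands of $\cW$ have degree $\ge0$. Composition with $\sigma$ gives a commutative square
\[
\begin{array}{ccc}
H^1(\End\,\cG)&\longrightarrow&H^1(\cN^\vee\otimes\cG)\\
\downarrow&&\downarrow\\
H^1(\End\,\cG|_C)&\longrightarrow&H^1((\cN^\vee\otimes\cG)|_C).
\end{array}
\]
The left arrow is bijective, because $(\pi^*\End\,\cW)(-C)$ has no cohomology. The bottom arrow is onto, because it comes from a surjection of bundles on a curve. The right arrow is injective, because $\cN^\vee\otimes\cG(-C)=(\pi^*\cW)(2C+(2e+j)f)$ is a sum of nef line bundles. Hence the top arrow is onto.

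Let $\mathfrak m$ be the maximal ideal of $R$, and suppose that $(\cG,\sigma)$ has been extended modulo $\mathfrak m^i$. Since $H^2(\End\,\cG)=0$, the bundle extends modulo $\mathfrak m^{i+1}$. The obstruction to extending the map then lies in $H^1(\cN^\vee\otimes\cG)\otimes\mathfrak m^i/\mathfrak m^{i+1}$. Modifying the extension of the bundle by $\xi\in H^1(\End\,\cG)\otimes\mathfrak m^i/\mathfrak m^{i+1}$ changes this obstruction by $\pm\,\xi\circ\sigma$, so we can make it vanish. By induction and Grothendieck's existence theorem, $(\cG,\sigma)$ extends to $S_R$. Now apply Remark \ref{rem:resolution}.
\end{proof}

\section{Scrolls over $\FF_e$ and their Hilbert schemes}\label{S:hilbert}

Fix $n$ and $r$. Let $\cH\subset\Hilb(\GG)$ be the open subscheme parametrizing the surfaces $\gamma(S)$, for all scrolls over Hirzebruch surfaces. Let $\cY_e\subset\cH$ be the locally closed subset where $S\cong\FF_e$, with its reduced structure. The sets $\cY_0$ and $\cY_1$ are open. We write $[X]$ both for a point of $\cH$ and for its image in $\Hilb(\Pp^n)$. The next lemma shows that local questions are the same on the two schemes.

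\begin{lemma}\label{lem:etale}
The natural morphism $\cH\to\Hilb(\Pp^n)$ is \'etale.
\end{lemma}

\begin{proof}
Let $X_R\subset\Pp^n_R$ be a deformation of $X$ over an artinian ring. A fibre of $\varphi$ has trivial normal bundle in $X$, with $h^0=2$ and $h^1=0$. Hence the relative Fano scheme of $(r-1)$-planes in $X_R$ is smooth over $R$, of relative dimension $2$, along $\gamma(S)$. It therefore has a connected component $S_R\subset\GG_R$ which is a deformation of $\gamma(S)$. The universal plane over $S_R$ maps isomorphically to $X_R$, since both are flat over $R$ and this holds on the closed fibre. Any deformation of $\gamma(S)$ which induces $X_R$ is contained in $S_R$, hence equal to it. So the two deformation functors coincide.
\end{proof}

If $K+c_1(\cE)$ is ample, the formula $K_X\otimes\Oc_X(r)=\varphi^*(K+c_1(\cE))$ shows that $X$ determines $\varphi$. On this open subset of $\cH$ the morphism is thus an open immersion.

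Recall that $\chi(T_S)=6$ and $H^2(T_S)=0$. The semiuniversal deformation $\fS\to\fB$ of $\FF_e$ is the projectivized universal extension over $\fB=\Ext^1(\Oc_{\Pp^1},\Oc_{\Pp^1}(-e))$. This is an affine space of dimension $e-1$ if $e\ge1$, and a point if $e=0$. Only the fibre over $0$ is isomorphic to $\FF_e$. For $0\le e'<e$ with $e'\equiv e\pmod2$, the fibres isomorphic to $\FF_{e'}$ lie over a non-empty subset stable under scaling, which is dense for $e'=\epsilon$.

Let $\fP\subset\Hom_{\fB}(\fS,\GG\times\fB)$ be the open subscheme of the morphisms which define scrolls. It has two projections
\begin{equation}\label{eq:P}
\cH\stackrel{\rho}{\longleftarrow}\fP\stackrel{\mu}{\longrightarrow}\fB,
\qquad \rho^{-1}(\cY_e)=\mu^{-1}(0)\ \text{ as sets.}
\end{equation}
The versality of $\fS$ says that $\rho$ is smooth at every point of $\mu^{-1}(0)$.

\begin{lemma}\label{lem:normal}
If $\cE$ is non-special, then $h^1(N_{X/\Pp^n})=h^1(\gamma^*T_{\GG})=h^2(\End\,\cE)$ and
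\begin{equation}\label{eq:h0N}
h^0(N_{X/\Pp^n})=(n+1)\chi(\cE)+\Delta-r^2-6+h^2(\End\,\cE).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM$ be the kernel of $V\otimes\Oc_S\to\cE$, so that $\gamma^*T_\GG=\cM^\vee\otimes\cE$. The sequence
\[
0\to\End\,\cE\to V^\vee\otimes\cE\to\gamma^*T_\GG\to0
\]
gives $H^1(\gamma^*T_\GG)\cong H^2(\End\,\cE)$, $H^2(\gamma^*T_\GG)=0$ and $\chi(\gamma^*T_\GG)=(n+1)\chi(\cE)+\Delta-r^2$.

By the Euler sequences, $T_{\Pp^n}|_X/T_{X/S}=\varphi^*\cM^\vee\otimes\Oc_X(1)$, and $N_{X/\Pp^n}$ is the quotient of this bundle by $\varphi^*T_S$. So $N_{X/\Pp^n}$ has no higher direct images under $\varphi$, and
\[
0\to T_S\stackrel{d\gamma}{\longrightarrow}\gamma^*T_\GG\to\varphi_*N_{X/\Pp^n}\to0
\]
is exact. The map $H^1(T_S)\to H^1(\gamma^*T_\GG)$ sends a first order deformation of $S$ to the obstruction to extending $\gamma$. It is zero by Corollary \ref{cor:nonspecial}, and the statement follows.
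\end{proof}

\subsection{The unobstructed range}
A torsion-free sheaf $\cE$ on $S$ is \emph{prioritary} if $\Ext^2(\cE,\cE(-f))=0$, that is, if $\Hom(\cE,\cE(K+f))=0$. This implies $\Ext^2(\cE,\cE)=0$. By \cite[Proposition 2]{W1}, the stack of prioritary sheaves with given rank $r\ge2$ and given Chern classes is irreducible when it is not empty.

\begin{theo}\label{thm:smooth}
Assume that $a\le r+1$ or $(r,a)=(2,4)$. Let $\cU\subset\cH$ be the open subscheme of all scrolls of fibre degree $a$ with given values of $c_1(\cE)^2$, $c_2(\cE)$ and $\epsilon$. If $\cU$ is not empty, it is smooth and irreducible, of dimension
\[
(n+1)\chi(\cE)+\Delta-r^2-6+\delta,\qquad
\delta=\begin{cases}\max\{0,-\frac{\Delta}{4}-1\}&\text{if }(r,a)=(2,4),\\ 0&\text{if } a\le r+1.\end{cases}
\]
Here $\delta=h^1(N_{X/\Pp^n})$ for every $[X]\in\cU$. The general point of $\cU$ is a scroll over $\FF_\epsilon$. For $e\ge2$, the locus $\cY_e\cap\cU$ is either empty or smooth and irreducible of codimension $e-1$.
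\end{theo}

\begin{proof}
Let $[X]\in\cY_e\cap\cU$, with $e\ge0$. The numbers $a$ and $c_1(\cE)^2$ determine $c_1(\cE)$, and $\cE$ is non-special by Lemma \ref{lem:lowdegree}.

\begin{claim}\label{cl:dichotomy}
If $a\le r+1$ or $\Delta\ge0$, then $\cE$ is prioritary. Otherwise there is an exact sequence $0\to A\to\cE\to B\to0$, where $A$ and $B$ are line bundles with $A-B=-K+mf$ and $m=-\frac\Delta4-2\ge-1$. In both cases $h^2(\End\,\cE)=\delta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:dichotomy}]
If $a\le r+1$, the summands of the ample bundle $\cE|_f$ have degree $1$ or $2$. Restriction to the fibres then shows that $\cE$ is prioritary.

Let $(r,a)=(2,4)$. If the generic splitting type is $(2,2)$, then $\cE$ is prioritary for the same reason. Moreover $\pi_*\cE(-3C)=0$ and $R^1\pi_*\cE(-3C)$ is torsion, so Riemann--Roch gives $-\Delta/4=\chi(\cE(-3C))\le0$.

Otherwise, by ampleness and semicontinuity, the splitting type is $(3,1)$ on all fibres. Then $\cE$ is an extension of line bundles as above, with $Af=3$ and $Bf=1$. Writing $A-B=-K+mf$, we find $\Delta=-(A-B)^2=-8-4m$. By restriction to the fibres, any map $\cE\to\cE(K+jf)$ factors through $B\to A+K+jf$. Thus
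\[
\Hom(\cE,\cE(K+jf))=H^0(\Oc_{\Pp^1}(m+j)).
\]
Taking $j=1$ and $j=0$ gives the remaining assertions.
\end{proof}

We show that $\mu$ in \eqref{eq:P} is smooth at the point $(0,\gamma)$. If $\cE$ is prioritary, this holds because $H^1(\gamma^*T_\GG)=0$, by Lemma \ref{lem:normal}.

In the other case we use the infinitesimal criterion. Let $R\to R'$ be a surjection of artinian rings, $S_R$ a deformation, and $V\otimes\Oc\to\cE_{R'}$ an extension of our quotient to $S_{R'}$. Since $m\ge-1$, we have $H^1(B-A)=H^1(mf)^\vee=0$, and hence $\Ext^1(A,\cE)=0$. So $A\to\cE$ extends to $\cE_{R'}$, which is therefore an extension of $B_{R'}$ by $A_{R'}$. As $H^2(A-B)=0$, its class lifts to $R$ by Lemma \ref{lem:basechange}. The map from $V\otimes\Oc$ then lifts too, because $H^1(\cE)=0$. Thus $\mu$ is smooth at $(0,\gamma)$.

Since $\rho$ is smooth there as well, $\cH$ and $\cY_e$ are smooth at $[X]$. Moreover $\cY_e$ has codimension $\dim\fB$, and $[X]$ is in the closure of $\cY_\epsilon$. The dimension of $\cU$ is given by \eqref{eq:h0N}.

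It remains to prove irreducibility. By Claim \ref{cl:dichotomy}, the bundles which occur on a fixed $\FF_e$ all belong to one irreducible family. This is either the stack of prioritary sheaves or the space $\Ext^1(B,A)$, where $A$ and $B$ are determined by the Chern classes. Over the open locus of locally free sheaves without higher cohomology, the linear maps $V\to H^0(\cE)$ form a vector bundle, and those defining scrolls form an open subset of it. Hence $\cY_e\cap\cU$ is irreducible. Since $\cY_\epsilon\cap\cU$ is dense, $\cU$ is irreducible too.
\end{proof}

\begin{cor}\label{cor:three}
Let $\cE$ be any very ample bundle of rank two on $\FF_e$, $e\ge2$, with $c_1(\cE)=3C+bf$ and $c_2(\cE)=k$. Its linearly normal scroll $X$ lies in $\Pp^n$, with $n=4b-k-6e+4$, and is unobstructed. The component of $\Hilb(\Pp^n)$ containing $[X]$ has dimension
\[
n(n+1)+3k-2b+3e-5 .
\]
Its general point is a scroll over $\FF_\epsilon$, and the scrolls over $\FF_e$ with these Chern classes form an irreducible locus of codimension exactly $e-1$ in it.
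\end{cor}

\begin{proof}
By Lemma \ref{lem:lowdegree}, $n+1=\chi(\cE)=4b-k-6e+5$. Moreover $\Delta=4k-6b+9e$. Apply Theorem \ref{thm:smooth} and Lemma \ref{lem:etale}.
\end{proof}

\subsection{Obstructed scrolls}
No other pair $(r,a)$ can be added to Theorem \ref{thm:smooth}.

\begin{prop}\label{prop:singular}
Assume that $r=2$ and $a\ge5$, or that $r\ge3$ and $a\ge r+2$. For every $e\ge2$ there is a non-special, linearly normal scroll over $\FF_e$, of rank $r$ and fibre degree $a$, which is a singular point of the Hilbert scheme.
\end{prop}

\begin{proof}
Near a smooth point the dimension of the tangent space is constant. By \eqref{eq:h0N}, it is therefore enough to find a very ample, non-special bundle $\cE$ and a deformation of $(S,\cE)$ along which $h^2(\End\,\cE)$ drops; the sections extend automatically. Let $B=C+bf$ with $b\gg0$, so that all the line bundle summands below are very ample.

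If $r=2$, take $\cE=A\oplus B$ with $A=B-K+(a-4)C$. Then
\[
h^2(\End\,\cE)=h^0(K+A-B)=h^0((a-4)C)=1 .
\]
Deform $S$ to $\FF_\epsilon$, together with $A$ and $B$. The class $C$ becomes $C_\epsilon-\frac{e-\epsilon}2f$, where $C_\epsilon^2=-\epsilon$. No positive multiple of this class is effective, so $h^2(\End\,\cE)$ drops to $0$.

If $r\ge3$, take $\cE=A\oplus(B\otimes\pi^*\cW)$, with
\[
A=B-K+(a-r-2)C-f,\qquad \cW=\Oc(1)\oplus\Oc(-1)\oplus\Oc^{\oplus(r-3)} .
\]
Then $h^2(\End\,\cE)=h^0\big(\Oc_S((a-r-2)C-f)\otimes\pi^*\cW^\vee\big)=1$. This number drops to $0$ when $\cW$ is deformed to the trivial bundle.
\end{proof}

\section{The general point of the components}\label{S:general}

Outside the range of Theorem \ref{thm:smooth}, the Hilbert scheme may be singular at $[X]$. The codimension of $\cY_e$ and the base of the general scroll can still be determined.

\begin{theo}\label{thm:general}
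Let $X=\Pp(\cE)\subset\Pp^n$ be a scroll over $\FF_e$, $e\ge2$, of rank $r$ and fibre degree $a$. Assume that $H^1(\cE)=0$, or that $e=2$, or that $a\le r+3$. Then:
\begin{itemize}
\item[(i)] $X$ is flexible;
\item[(ii)] $\dim_{[X]}\cH-\dim_{[X]}\cY_e=e-1$;
\item[(iii)] $X$ is a flat limit in $\Pp^n$ of scrolls over $\FF_{e'}$, for every $0\le e'<e$ with $e'\equiv e\pmod 2$;
\item[(iv)] the general point of every component of $\Hilb(\Pp^n)$ through $[X]$ is a scroll over $\FF_\epsilon$.
\end{itemize}
\end{theo}

\begin{proof}
Each of the conditions $H^1(\cE)=0$, $e\le2$ and $a\le r+3$ is preserved by small deformations. By Corollary \ref{cor:nonspecial} and Propositions \ref{prop:F2} and \ref{prop:lowdegree}, $[X]$ therefore has a connected open neighbourhood $\cU\subset\cH$ consisting of flexible scrolls. This proves (i).

Put $\fP_0=\rho^{-1}(\cU)$. We claim that $\mu:\fP_0\to\fB$ is open. Let $U\subset\fP_0$ be an affine open set, $p\in U$ a closed point and $t=\mu(p)$. By flexibility, there is a $\fB$-morphism $\operatorname{Spec}\widehat\Oc_{\fB,t}\to U$ through $p$. So the constructible set $\mu(U)$ contains all generizations of $t$, and hence a neighbourhood of $t$. This holds for all closed points $t$ of $\mu(U)$, and the claim follows.

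Let $t_1,\dots,t_{e-1}$ be linear coordinates on $\fB$, and let $\fP_i\subset\fP_0$ be defined by $t_1=\dots=t_i=0$. The map from $\fP_i$ to the corresponding linear subspace of $\fB$ is still open. Hence $t_{i+1}$ vanishes on no irreducible component of $\fP_i$. At the point $p=(0,\gamma)$, Krull's theorem gives $\dim_p\fP_{i+1}=\dim_p\fP_i-1$. Therefore
\[
\dim_p\fP-\dim_p\mu^{-1}(0)=e-1 .
\]
Since $\rho$ is smooth at $p$, this is (ii).

The origin of $\fB$ lies in the closure of the locus of fibres $\FF_{e'}$. As $\mu$ is open, every neighbourhood of $p$ contains a scroll over $\FF_{e'}$, which is (iii). The same argument applies to every point of $\cU$, so the open set $\cY_\epsilon\cap\cU$ is dense in $\cU$. With Lemma \ref{lem:etale}, this gives (iv).
\end{proof}

\subsection{Components whose general point is a scroll over $\FF_e$, $e\ge3$}
We say that a scroll $X$ over $\FF_e$ has \emph{rigid base} if $\cY_e$ contains a neighbourhood of $[X]$. The general point of every component of $\Hilb(\Pp^n)$ through $[X]$ is then a scroll over $\FF_e$.

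For the rest of this section $R=\CC[[t]]$. To prove that $X$ has rigid base, it suffices to show that $S_\eta\cong\FF_e$ for every deformation $S_R$ to which the defining quotient extends. The constructions rest on the following consequence of Serre duality.

\begin{lemma}\label{lem:persist}
Let $\cE$ be a globally generated bundle, and let $\cE_R$ be an extension such that $H^0(\cE_R)\to H^0(\cE)$ is onto. Then every exact sequence $0\to K^{\oplus l}\to\cG\to\cE\to0$ is the restriction of an exact sequence $0\to K_R^{\oplus l}\to\cG_R\to\cE_R\to0$.
\end{lemma}

\begin{proof}
We have $h^0(\cE_\eta)=h^0(\cE)$ and $h^2(\cE_\eta)=h^2(\cE)=0$, hence also $h^1(\cE_\eta)=h^1(\cE)$. By Serre duality, each $h^i(\cE^\vee\otimes K)$ takes the same value on the two fibres. So the cohomology of $\cE_R^\vee\otimes K_R$ commutes with base change, and $\Ext^1(\cE_R,K_R)\to\Ext^1(\cE,K)$ is onto.
\end{proof}

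The difference between $e=2$ and $e\ge3$ comes from the second anti-plurigenus. By \eqref{eq:push},
\begin{equation}\label{eq:antigenus}
h^0(\FF_e,-2K)=\sum_{j=-2}^{2}\max\{0,5+je\}.
\end{equation}
This equals $25$ for $e\le2$, $26$ for $e=3$, $28$ for $e=4$ and $3e+15$ for $e\ge5$. It is thus strictly increasing from $e=2$ on.

\begin{lemma}\label{lem:G}
Let $e\ge3$. There is a globally generated bundle $\cG$ on $S$ with the following property: if $\cG_R$ is an extension of $\cG$ to $S_R$ and all sections of $\cG(-K)$ extend to $\cG_R(-K_R)$, then $S_\eta\cong\FF_e$.
\end{lemma}

\begin{proof}
Let $L$ be a multiple of $H$ so large that $L-K$ is globally generated and $H^1(-L-K)=0$. Put $U=H^0(L)^\vee$, and let $\iota:L^{-1}\to U\otimes\Oc_S$ be the dual of the evaluation map. Three general sections of $L-K$ define a surjection $\tau:(L^{-1})^{\oplus3}\to K^{-1}$. Define the vector bundle $\cG$ by
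\begin{equation}\label{eq:G}
0\to(L^{-1})^{\oplus3}\xrightarrow{(\iota^{\oplus3},\,\tau)}(U\otimes\Oc_S)^{\oplus3}\oplus K^{-1}\to\cG\to0 .
\end{equation}
Since $\tau$ is onto, so is $(U\otimes\Oc_S)^{\oplus3}\to\cG$, and $\cG$ is globally generated. With $\cG''=(\operatorname{coker}\iota)^{\oplus3}$, we have an exact sequence of bundles
\begin{equation}\label{eq:G2}
0\to K^{-1}\to\cG\to\cG''\to0 .
\end{equation}

Twist \eqref{eq:G} by $K$. The middle term has no $H^1$, and $H^2(K-L)\to U\otimes H^2(K)$ is bijective, being dual to the identity of $H^0(L)$. Hence
\begin{equation}\label{eq:G3}
\Ext^1(K^{-1},\cG)=0 .
\end{equation}
Since $H^1(-L-K)=0$, every section of $\cG''(-K)$ comes from $(U\otimes H^0(-K))^{\oplus3}$, and so lifts to $\cG(-K)$. Hence
\begin{equation}\label{eq:G4}
h^0(\cG(-K))=h^0(-2K)+h^0(\cG''(-K)).
\end{equation}

Let $\cG_R$ be as in the statement. By \eqref{eq:G3}, the inclusion $K^{-1}\to\cG$ extends to $\cG_R$, and so does the sequence \eqref{eq:G2}. By the hypothesis and by semicontinuity,
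\[
h^0(\cG(-K))=h^0(\cG_\eta(-K_\eta))\le h^0(-2K_\eta)+h^0(\cG''(-K)).
\]
Comparing with \eqref{eq:G4}, we get $h^0(-2K_\eta)\ge h^0(-2K)$. As $e\ge3$, \eqref{eq:antigenus} forces $S_\eta\cong\FF_e$.
\end{proof}

\begin{theo}\label{thm:rigid}
Let $e\ge3$ and $r\ge2$. For every sufficiently large $a$ there is a linearly normal scroll over $\FF_e$, of rank $r$ and fibre degree $a$, with rigid base.
\end{theo}

\begin{proof}
Let $\cG$ be as in Lemma \ref{lem:G}, and put $W=H^0(\cG(-K))$.

\smallskip
\noindent\emph{Construction.}
Let $A$ be a multiple of $H$ so large that $A-K$ is globally generated and $H^1(\cG(-A))=0$. Put
\[
m=\dim W+r+2,\qquad \cG_1=\cG\oplus A^{\oplus m}.
\]
A general map $W\otimes K\to A^{\oplus m}$ is the inclusion of a subbundle. Together with the evaluation map $W\otimes K\to\cG$, it gives an exact sequence of vector bundles
\begin{equation}\label{eq:E1}
0\to W\otimes K\to\cG_1\to\cE_1\to0 .
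\end{equation}
The bundle $\cE_1$ is globally generated, of rank $s+r$, where $s=\rk\cG+2$. Let $V=H^0(\cE_1)$, and let $\cM_1$ be the kernel of $V\otimes\Oc_S\to\cE_1$.

Choose $q_0\ge1$ such that $H^1(\cM_1^\vee(-qH))=0$ for all $q\ge q_0$. For arbitrary integers $q_1,\dots,q_s\ge q_0$, put $\cN=\bigoplus_{i=1}^s\Oc_S(-q_iH)$. Since $H^1(jH)=0$ for all $j\in\mathbb Z$,
\begin{equation}\label{eq:N}
H^0(\cN)=H^1(\cN)=0,\qquad \Ext^1(\cN,\cN)=\Ext^1(\cM_1,\cN)=0 .
\end{equation}
Take a general section of the globally generated bundle $\cN^\vee\otimes\cG_1$. The degeneracy loci of the induced maps $\cN\to\cG$ and $\cN\to\cE_1$ have expected codimension $3$ and $r+1\ge3$, so they are empty. Thus the first map is onto and the second is the inclusion of a subbundle. Put
\[
\cE=\cE_1/\cN .
\]
This is a bundle of rank $r$, and $H^0(\cE)=V$ by \eqref{eq:N}. Since $\cN\to\cG$ is onto, $\cE$ is a quotient of $A^{\oplus m}$, hence very ample. So $V\otimes\Oc_S\to\cE$ defines a linearly normal scroll $X$. Its fibre degree is $c_1(\cE_1)f+\sum q_i$, which takes all sufficiently large values.

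\smallskip
\noindent\emph{Rigidity of the base.}
Let $V\otimes\Oc_{S_R}\to\cE_R$ be an extension of this quotient, with kernel $\cM_R$. We retrace the construction over $R$.

The restriction $\cM$ of $\cM_R$ to $S$ fits in $0\to\cM_1\to\cM\to\cN\to0$, so $\Ext^1(\cM,\cN)=0$ by \eqref{eq:N}. Therefore $\cM\to\cN$ extends to a surjection $\cM_R\to\cN_R$. Its kernel is a subbundle of $V\otimes\Oc_{S_R}$, and the quotient $\cE_{1,R}$ is an extension of $\cE_1$. All sections of $\cE_1$ extend to it, because $V=H^0(\cE_1)$.

By Lemma \ref{lem:persist}, \eqref{eq:E1} extends to a sequence
\[
0\to W\otimes K_R\to\cG_{1,R}\to\cE_{1,R}\to0 .
\]
Since $H^1(\cG_1(-A))=0$, the subbundle $A^{\oplus m}$ of $\cG_1$ extends to $\cG_{1,R}$. The quotient $\cG_R$ is an extension of $\cG$, and the composite map $W\otimes K_R\to\cG_R$ extends the evaluation map. So all sections of $\cG(-K)$ extend, and Lemma \ref{lem:G} gives $S_\eta\cong\FF_e$.
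\end{proof}

\subsection{The bound on the fibre degree}
For larger $e$, a simpler construction reaches the first fibre degree not covered by Theorem \ref{thm:general}.

\begin{theo}\label{thm:lowdegree}
Let $r\ge2$, $a\ge r+4$ and $e\ge5$. There is a linearly normal scroll over $\FF_e$, of rank $r$ and fibre degree $a$, with $h^1(\cE)=1$, which is not flexible. If $e\ge7$, it has rigid base.
\end{theo}

\begin{proof}
Put $D=(a-r-2)(C+ef)+(e-2)f$ and $\cG=\Oc_S(D)\oplus\Oc_S(H)^{\oplus r}$. Both $D$ and $D-H$ are ample, so $\cG$ is very ample and $H^1(\End\,\cG)=0$. We have
\[
D-K=(a-r)(C+ef),\qquad H-K=C+\Gamma,\qquad \Gamma:=2C+(2e+3)f .
\]
The system $|D-K|$ is base point free and has degree $0$ on $C$. The class $\Gamma$ is very ample, and $C$ is a fixed component of $|H-K|$, since $(H-K)C=3-e<0$.

Let $(s_0,s_1,\dots,s_r):K\to\cG$ be a general map. Then $s_0$ does not vanish on $C$. The divisors of $s_1$ and $s_2$ are $C+\Gamma_1$ and $C+\Gamma_2$, where the smooth irreducible curves $\Gamma_i$ meet transversally in $\Gamma^2$ points, none of them on $C$ or on $\{s_0=0\}$. We thus get an exact sequence of vector bundles
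\begin{equation}\label{eq:example}
0\to K\to\cG\to\cE\to0 .
\end{equation}
The bundle $\cE$ is very ample, of rank $r$ and fibre degree $a$, and $H^1(\cE)\cong H^2(K)=\CC$. Let $X$ be its linearly normal scroll.

Suppose that the defining quotient extends to $S_R$. By Lemma \ref{lem:persist}, \eqref{eq:example} extends too. Since $H^1(\End\,\cG)=0$, the bundle $\cG_R$ is the direct sum of the extensions of the summands of $\cG$. Hence $s_1$ and $s_2$ extend to sections of $(H-K)_R$.

Fix a deformation with $S_\eta\cong\FF_\epsilon$. The bundle $H-K$ is ample on $S_\eta$, so the sections of $H-K$ which extend to this deformation form a subspace of dimension $\chi(H-K)$. By \eqref{eq:push}, $h^1(S,H-K)=e-4>0$, so this subspace is proper and does not contain the general section $s_1$. Thus $X$ is not flexible.

Now let $e\ge7$, and let $S_R$ be any deformation to which the quotient extends. Let $Z_1,Z_2\subset S_R$ be the divisors of the extensions of $s_1,s_2$. At the points of $\Gamma_1\cap\Gamma_2$ the scheme $Z_1\cap Z_2$ is \'etale over $R$. So $Z_{1,\eta}$ and $Z_{2,\eta}$ have at least $\Gamma^2$ distinct common points. Their intersection number is
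\[
(C+\Gamma)^2=\Gamma^2+6-e<\Gamma^2 ,
\]
so they have a common component. The closure of their common part is a non-zero effective divisor, flat over $R$ and contained in $Z_1$ and $Z_2$. Its closed fibre is contained in both $C+\Gamma_1$ and $C+\Gamma_2$, hence equals $C$. Therefore $S_\eta$ contains a smooth rational curve of self-intersection $-e$, and $S_\eta\cong\FF_e$.
\end{proof}

\begin{rem}
Fix $r$. For $e\le2$ all scrolls over $\FF_e$ are flexible. For $e\ge5$, all those of fibre degree $a$ are flexible if and only if $a\le r+3$. For $e=3,4$, they are all flexible if $a\le r+3$, and not all flexible if $a$ is large; finitely many values of $a$ are left undecided.
\end{rem}

\section{Examples}\label{S:examples}

The following examples are all threefold scrolls.

\smallskip
\noindent
(1) Corollary \ref{cor:three} covers many Chern classes outside \eqref{eq:oldrange}. For $m\ge e\ge 2$ and $w\ge0$, the cokernel $\cE'$ of a general map
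\[
\Oc_S(-C-mf)\to\Oc_S^{\oplus2}\oplus\Oc_S(wf)
\]
is a globally generated bundle of rank two. Hence $\cE=\cE'(H)$ is very ample. It has $c_1(\cE)=3C+bf$ and $c_2(\cE)=k$, with $b=m+w+2e+2$ and $k=3m+2w+3$. For a fixed $b\ge3e+2$ we obtain every $k$ with
\[
2b-3e-1\le k\le 3b-6e-3 ,
\]
and none of these values satisfies \eqref{eq:oldrange}. For instance, $e=2$, $m=5$ and $w=0$ give $b=11$ and $k=18$. The scroll has degree $30$ in $\Pp^{18}$. It is a smooth point of a component of dimension $375$, in which the scrolls over $\FF_2$ form a divisor.

\smallskip
\noindent
(2) Let $m\ge0$, $B=C+bf$ with $b\gg0$, and $\cE=B\oplus(B-K+mf)$. Then $(r,a)=(2,4)$ and $\Delta=-8-4m$. By Theorem \ref{thm:smooth} the scroll is unobstructed, although $h^1(N_{X/\Pp^n})=m+1$. The dimension of its component exceeds the expected one by $m+1$.

\smallskip
\noindent
(3) Take $r=2$, $a=6$ and $e=7$ in Theorem \ref{thm:lowdegree}. The sequence \eqref{eq:example} reads
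\[
0\to\Oc_S(-2C-9f)\to\Oc_S(2C+19f)\oplus\Oc_S(C+8f)^{\oplus2}\to\cE\to0 .
\]
Thus $c_1(\cE)=6C+44f$, $c_2(\cE)=109$ and $h^0(\cE)=61$. We get a threefold of degree $167$ in $\Pp^{60}$, all of whose small deformations in $\Pp^{60}$ are scrolls over $\FF_7$. By Theorem \ref{thm:general}, no threefold scroll of smaller fibre degree over any $\FF_e$, $e\ge2$, has rigid base.

\end{document}
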